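\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\db}{\bar d}
\newcommand{\rb}{\bar\rho}
\newcommand{\ep}{\varepsilon}
\newcommand{\per}{\operatorname{per}}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\cl}{\operatorname{cl}}

\title{Realization theorems for Ornstein's distance between\\ invariant measures of minimal subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

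\begin{document}
\maketitle

\begin{abstract}
The invariant measures of a subshift form a Choquet simplex, and they carry a second structure, Ornstein's distance $\db$. Downarowicz showed in 1991 that every metrizable Choquet simplex comes from a minimal subshift, but his theorem does not prescribe $\db$. We realize the simplex and the distance together. It is known that $\db$ is lower semicontinuous and equals the Wasserstein distance between ergodic decompositions. We prove that, up to an arbitrarily slight snowflaking, these are the only restrictions. If a bounded metric $\rho$ on the extreme points of a metrizable simplex induces a lower semicontinuous Wasserstein distance, then for every $\theta<1$ the simplex is realized by a minimal binary subshift of zero entropy in which $\db$ is exactly a multiple of $\rho^\theta$ on ergodic measures. When the extreme points form a closed set, we can take $\theta=1$ at the price of distortion $1+\ep$. In particular, every compact metric space is almost similar to the space of all ergodic measures of a minimal binary subshift. Two counterexamples show that neither the snowflaking in the first theorem nor the distortion in the second can be removed.
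\end{abstract}

\section{Introduction}

This paper studies the geometries that Ornstein's distance $\db$ can induce on the invariant measures of a subshift.

The question arises because the weak topology retains little information about $\db$. Consider the periodic process that alternates $n$ plus signs with $n$ minus signs, and the one that alternates runs of length $2n$. As $n\to\infty$ they have the same weak limit, yet their $\db$-distance is $1/2$ for every $n$. The set $\cM(X)$ of invariant measures of a subshift $X$ is therefore both a compact convex set and, in a different way, a metric space.

The first structure is completely understood. After work of Williams \cite{Wi}, Downarowicz \cite{D91} proved that every metrizable Choquet simplex is affinely homeomorphic to $\cM(X)$ for a minimal binary subshift. His theorem has been refined so as to prescribe the entropy function \cite{DS} and, in many cases, the isomorphism types of the ergodic measures \cite{KO,D06}. It has also been extended to other groups \cite{CP}. The second structure is basic to isomorphism theory and source coding \cite{O,GNS,Sh}, and it is used in current work on symbolic systems \cite{BD,CKKK,ADKL}. We know of no realization theorem for it. We address the following two problems.

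\smallskip\noindent
(i) Given a Choquet simplex and a metric on its extreme points, decide whether there is a subshift that has this simplex of invariant measures and this $\db$-metric.

\noindent
(ii) Decide which compact metric spaces occur as the set of all ergodic measures of a minimal subshift, with the distance $\db$.

\smallskip
We solve (i) up to raising the metric to a power arbitrarily close to one, and (ii) up to distortion arbitrarily close to one. We also show that our answers become false if these corrections are dropped.

\section{Our contributions}

\subsection{Background on simplices and Ornstein's distance}

We write $\cP(S)$ for the Borel probability measures on $S$. For a cost $d$, the Wasserstein distance is $W(\mu,\nu;d)=\inf\int d\,\mathrm d\gamma$, where the infimum runs over the couplings $\gamma$ of $\mu$ and $\nu$.

Throughout, $K$ is a metrizable Choquet simplex, $\partial K$ is its set of extreme points, which is Polish, and $A(K)$ is the space of continuous affine functions on $K$. Each $x\in K$ is the barycenter of a unique $m_x\in\cP(\partial K)$. We denote barycenters by $\bary$. A bounded Borel metric $\rho$ on $\partial K$ extends to $K$ by
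\[
\rb(x,y)=W(m_x,m_y;\rho).
\]
We call $\rho$ \emph{admissible} if $\rb$ is lower semicontinuous on $K\times K$. An admissible metric need not generate the topology of $\partial K$, and it need not be separable.

A subshift is a nonempty closed shift-invariant set $X\subseteq\mathcal A^\ZZ$ with $\mathcal A$ finite. In the weak topology $\cM(X)$ is a metrizable Choquet simplex, and $m_\mu$ is the ergodic decomposition of $\mu$. The distance $\db(\mu,\nu)$ is the least value of $\PP(\xi_0\ne\xi'_0)$ over jointly stationary sequences $\xi\sim\mu$ and $\xi'\sim\nu$. Let $\db_k$ be the Wasserstein distance between the laws of $k$-blocks, for the normalized Hamming distance. Then $\db=\lim_k\db_k=\sup_k\db_k$ \cite{GNS,Sh}, so $\db$ is jointly convex and lower semicontinuous.

\subsection{Realization of a simplex with a prescribed metric}

The restriction of $\db$ to the ergodic measures of any subshift is admissible. Our main result, Theorem \ref{thm:main} of Section \ref{sec:main}, is a converse. For every admissible $\rho$ and every $\theta\in(0,1)$, we identify $K$ with the invariant measures of a minimal binary subshift in such a way that
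\[
\db=c\,\rho^\theta\quad\text{on }\partial K\times\partial K
\]
for a constant $c>0$. This determines the possible pairs $(\cM(X),\db)$ up to affine homeomorphisms that are uniform equivalences.

Section \ref{sec:one} treats $\theta=1$. The table summarizes what holds for all admissible metrics, after rescaling.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
Simplex & Metric & Always realizable & Not always realizable\\\hline
arbitrary & $\rho^\theta$, $\theta<1$ & isometrically & \\
$\partial K$ closed & $\rho$ & with distortion $1+\ep$ & isometrically\\
arbitrary & $\rho$ & up to uniform equivalence & with finite distortion\\\hline
\end{tabular}
\end{center}

\subsection{The construction and its relation to earlier work}

Hamming distance embeds in $L_1$, so a single alignment of words cannot produce an arbitrary metric. The freedom in $\db$ is that each pair of measures may use its own joining. This effect is known for Wasserstein spaces. Bourgain \cite{Bo} showed that the Wasserstein space over $\ell_1$ contains all finite metric spaces with bounded distortion, and Andoni, Naor and Neiman \cite{ANN} proved a universality theorem for snowflakes. These are embedding theorems. We must in addition produce the given simplex with no further invariant measures, and control all of its pairs at once.

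We do this in Section \ref{sec:tower}. The simplex is approximated by finite sets joined by Markov kernels, as in the theorem of Lazar and Lindenstrauss \cite{LL}. Transporting Wasserstein distances along such a sequence is an idea of Vershik \cite{Ve}. Each point of each finite set is represented by a class of words. The required joinings come from a graph of large girth. Unwanted joinings are excluded by putting independent signs on its edges and passing to its $\ZZ/2\ZZ$-homology cover. Such covers were used for embedding problems in \cite{AGS}, and cosets of linear codes play a related role in \cite{KN}. Misaligned words are controlled by random concatenation, as in \cite{FRW}. The use of snowflaking to turn additive errors into multiplicative ones goes back to Kalton \cite{K04}.

\section{Isometric realization on arbitrary simplices}\label{sec:main}

We begin with the necessary condition. It is known, see for instance \cite{Z}, and we include the short proof.

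\begin{lemma}\label{lem:dec}
For every subshift $X$ and all $\mu,\nu\in\cM(X)$, we have $\db(\mu,\nu)=W(m_\mu,m_\nu;\db)$. In particular, the restriction of $\db$ to the ergodic measures is admissible.
\end{lemma}

\begin{proof}
The ergodic components of an optimal joining have ergodic marginals. By uniqueness of the ergodic decomposition, the law of this pair of marginals is a coupling of $m_\mu$ and $m_\nu$. This gives ``$\ge$''. For any coupling $\gamma$ of $m_\mu$ and $m_\nu$, Jensen's inequality gives $\db_k(\mu,\nu)\le\int\db_k\,\mathrm d\gamma\le\int\db\,\mathrm d\gamma$. This gives ``$\le$''.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be a metrizable Choquet simplex and let $\rho\le1$ be a Borel metric on $\partial K$. The following are equivalent.
\begin{enumerate}
\item[(a)] The metric $\rho$ is admissible.
\item[(b)] For every $\theta\in(0,1)$ there are $c>0$, a minimal subshift $X\subseteq\{-1,1\}^\ZZ$ of zero topological entropy and an affine homeomorphism $\Phi:K\to\cM(X)$ such that
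\[
\db(\Phi x,\Phi y)=c\,W(m_x,m_y;\rho^\theta)\qquad\text{for all }x,y\in K.
\]
\end{enumerate}
When (a) holds, $c$ may be any positive number below a threshold that depends only on $\theta$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

Since $\rb(x,y)\le W(m_x,m_y;\rho^\theta)\le\rb(x,y)^\theta$, Theorem \ref{thm:main} and Lemma \ref{lem:dec} give a classification.

\begin{corollary}\label{cor:unif}
Let $d$ be a metric on $K$. There are a subshift $X$ and an affine homeomorphism $K\to\cM(X)$ that is a uniform equivalence between $d$ and $\db$ if and only if $d$ is uniformly equivalent to $\rb$ for some admissible $\rho$. In that case $X$ can be chosen minimal, binary and of zero entropy.
\end{corollary}

\begin{remark}[Two examples]
The discrete metric is admissible on every simplex. Indeed, Lemma \ref{lem:T} below shows that in this case
$\rb(x,y)=\frac12\sup\{f(x)-f(y):f\in A(K),\ |f|\le1\}$.
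Hence every metrizable Choquet simplex is realized by a minimal subshift whose ergodic measures are all at the same distance from one another.

One may also take for $(K,\rho)$ the invariant measures of a full shift, with $\rho=\db$. The space of all stationary processes on a finite alphabet is then reproduced, up to snowflaking, by one minimal binary subshift of zero entropy.
\end{remark}

\section{Realization without snowflaking}\label{sec:one}

\subsection{Simplices whose extreme points form a closed set}

If $\partial K$ is closed, then $K=\cP(Z)$ for the compact space $Z=\partial K$. In this case $\rho$ is admissible exactly when it is lower semicontinuous on $Z\times Z$, as one sees by taking weak limits of couplings.

\begin{theorem}\label{thm:bauer}
Let $Z$ be a nonempty compact metrizable space, let $\rho$ be a bounded lower semicontinuous metric on $Z$, and let $\ep>0$. There are $c>0$, a minimal subshift $X\subseteq\{-1,1\}^\ZZ$ of zero topological entropy and an affine homeomorphism $\Phi:\cP(Z)\to\cM(X)$ such that
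\[
c\,W(x,y;\rho)\le\db(\Phi x,\Phi y)\le(1+\ep)\,c\,W(x,y;\rho)\qquad\text{for all }x,y\in\cP(Z).
\]
\end{theorem}

\begin{proof}
See Appendix \ref{app:bauer}.
\end{proof}

Applied to a compact metric space, this answers problem (ii). We may also apply it to $Z=[0,1]^\NN$ with the product topology and the supremum metric. By Fr\'echet's embedding, this space contains every separable metric space of diameter at most one.

\begin{corollary}
For every $\ep>0$ there is a minimal binary subshift of zero entropy whose ergodic measures, with the distance $\db$, contain every bounded separable metric space with distortion at most $1+\ep$.
\end{corollary}

Kalton \cite{K07} proved that $c_0$ does not embed uniformly into any reflexive Banach space. The same is therefore true of the ergodic measures of this subshift. In particular, no Hilbertian distance between binary ergodic processes is uniformly equivalent to $\db$.

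\subsection{Two obstructions}

\begin{theorem}\label{thm:neg}
(a) There is a compact metric space no positive multiple of which embeds isometrically into $(\cM(\mathcal A^\ZZ),\db)$, for any finite alphabet $\mathcal A$.

(b) There are a metrizable Choquet simplex $K$ and an admissible metric $\rho$ such that, for every subshift $X$, no affine homeomorphism $(K,\rb)\to(\cM(X),\db)$ is bi-Lipschitz.
\end{theorem}

\begin{proof}
See Appendix \ref{app:neg}.
\end{proof}

\begin{remark}[What is not decided]
Part (a) excludes $\ep=0$ in Theorem \ref{thm:bauer}, and part (b) excludes $\theta=1$ in Theorem \ref{thm:main}. We do not give an intrinsic description of the metrics that are realized isometrically at $\theta=1$. For general simplices we also do not describe those realized with finite distortion.
\end{remark}

\section{From towers of couplings to minimal subshifts}\label{sec:tower}

Theorems \ref{thm:main} and \ref{thm:bauer} are deduced from one general result, which we now state.

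A \emph{coupled family} indexed by a finite set $V$ consists of laws $\pi_v$ on a common finite set and couplings $\Gamma_{vv'}$ of $\pi_v$ and $\pi_{v'}$, for $v,v'\in V$. We require that $\Gamma_{v'v}$ be the transpose of $\Gamma_{vv'}$ and that $\Gamma_{vv}$ be diagonal. A \emph{path} is a sequence $\omega=(v_0,\dots,v_l)$ in $V$. Its $i$th \emph{step} is $(v_{i-1},v_i)$, and this step is a \emph{move} if $v_{i-1}\ne v_i$. The \emph{chain over $\omega$} is the Markov chain $(a_0,\dots,a_l)$ in which $(a_{i-1},a_i)$ has law $\Gamma_{v_{i-1}v_i}$.

A \emph{tower} consists of finite sets $V_0,V_1,\dots$ with $|V_0|=1$ and, for each $n\ge1$, the following data:
\begin{itemize}
\item a coupled family $(P_nv,\gamma_{vv'})$ of laws on $V_{n-1}$, indexed by $V_n$;
\item symmetric numbers $\kappa_{vv'}\in(0,1]$ for $v,v'\in V_n$, equal to one only when $v=v'$, and with $\kappa_{vv}=1$.
\end{itemize}
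We extend $P_n$ affinely to $\cP(V_n)$, and write $\kappa(\omega)$ for the product of $\kappa$ over the steps of $\omega$.

The \emph{descent} of a path $\omega$ in $V_n$ is the random sequence of paths $\omega^{(n)}=\omega,\omega^{(n-1)},\dots,\omega^{(0)}$, where $\omega^{(k-1)}$ is drawn as the chain over $\omega^{(k)}$. Its restriction to consecutive steps is the descent of the corresponding subpath. Put
\begin{equation}\label{eq:Q}
Q_i=1-\prod_{k=1}^n\kappa\bigl(\text{step $i$ of }\omega^{(k)}\bigr),\qquad
R_i=1-\prod_{j\ne i}(1-Q_j),\qquad
r(\omega)=\EE\prod_i(1-Q_i).
\end{equation}
Thus $r=1$ on $V_0$, and
\begin{equation}\label{eq:rec}
r(\omega)=\kappa(\omega)\,\EE\, r(\omega^{(n-1)}).
\end{equation}
One may think of $Q_i$ as the chance that a symbol is randomized during step $i$. Then $r(\omega)$ is the correlation that survives when joinings are composed along $\omega$.

The first assumption says that the tower approximates $K$.

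\begin{assumption}\label{ass:A}
There are continuous affine maps $\phi_n:K\to\cP(V_n)$ and maps $z_n:V_n\to K$ such that, for $n\ge1$:
\begin{enumerate}
\item[(A1)] $\|P_nv-\phi_{n-1}(z_nv)\|_1\le2^{-n}$ for all $v\in V_n$;
\item[(A2)] $\|P_n\phi_nx-\phi_{n-1}x\|_1\le2^{-n}$ for all $x\in K$;
\item[(A3)] if $\|\phi_nx-\phi_ny\|_1\to0$, then $x=y$.
\end{enumerate}
\end{assumption}

The second says that composing joinings creates no shortcuts, with some room to spare.

\begin{assumption}\label{ass:B}
There are metrics $d_n\le1/2$ on $V_n$ and constants $\alpha,\beta\in(0,1]$ such that, for all $n$ and all distinct $v,v'\in V_n$:
\begin{enumerate}
\item[(B1)] $1-r(v,v')\le d_n(v,v')$;
\item[(B2)] every path $\omega$ from $v$ to $v'$ has a step $i$ with $1-r(\omega)-\beta\,\EE R_i\ge\alpha\,d_n(v,v')$.
\end{enumerate}
\end{assumption}

\begin{proposition}\label{prop:real}
Under Assumptions \ref{ass:A} and \ref{ass:B}, there are a minimal subshift $X\subseteq\{-1,1\}^\ZZ$ of zero entropy and an affine homeomorphism $\Phi:K\to\cM(X)$ such that, for all $x,y\in K$,
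\[
\alpha\limsup_nW(\phi_nx,\phi_ny;d_n)\le2\,\db(\Phi x,\Phi y)\le\liminf_nW(\phi_nx,\phi_ny;d_n).
\]
\end{proposition}

\begin{proof}
See Appendix \ref{app:real}.
\end{proof}

\appendix

\section{Proofs for Section \ref{sec:main}}

Let $\rho\le1$ be admissible. We write $\cL$ for the set of $f\in A(K)$ that are $1$-Lipschitz for $\rb$. For a finite set $F\subset\cL$, put
\[
\rho_F(x,y)=\max_{f\in F}|f(x)-f(y)|.
\]
Fix a sequence $f_1,f_2,\dots$ that is uniformly dense in $\cL$. By Lemma \ref{lem:dual} below, $\rb(x,y)=\sup_j|f_j(x)-f_j(y)|$, and the $f_j$ separate the points of $K$.

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

If (b) holds, then $W(m_x,m_y;\rho^\theta)$ is lower semicontinuous for every $\theta<1$. These functions converge uniformly to $\rb$ as $\theta\to1$, which gives (a).

Now assume (a) and fix $\theta$. Choose $p\in(1,3]$ with $p\theta<1$, and put
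\[
q=\frac{1+p}2\in(1,2],\qquad q'=\frac q{q-1},\qquad\beta=\frac{1-\theta}3,\qquad\lambda_n=1-2^{-n-1}.
\]
Let $\tau\in(0,1/2]$ be any number with
\begin{equation}\label{eq:tau}
64(4\tau)^{q-1}\le\beta,\qquad8\tau^{1/q'}\le\beta.
\end{equation}
We prove (b) with $c=\tau/2$.

\paragraph{The tower.}
Start with a one-point set $V_0$, the constant map $\phi_0$, and $F_1=\{f_1\}$. Given $F_n$, apply Lemma \ref{lem:approx} with $\vartheta=p\theta$ and a small $\eta_n\le2^{-n}$. This gives $V_n\subset K$, a map $\phi_n$ and a set $F'$. Put $F_{n+1}=F'\cup\{f_{n+1}\}$. For $v,v'\in V_n$ define
\[
z_nv=v,\qquad P_nv=\phi_{n-1}v,\qquad d_n(v,v')=\tau\lambda_n\,\rho_{F_n}(v,v')^\theta,
\]
and let $d_0=0$. Condition (A1) is trivial. We have $P_n\phi_nx=\phi_{n-1}(\bary\phi_nx)$, and $\phi_{n-1}$ is Lipschitz for $\rho_{F_n}$. So (A2) holds if $\eta_n$ is small. Also $f_j(\bary\phi_nx)\to f_j(x)$ for each $j$. Hence $\bary\phi_nx\to x$, which gives (A3).

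We further require $(1+\eta_n)\lambda_n^p<\lambda_{n+1}^p$. By Lemma \ref{lem:approx}, for each pair of distinct $v,v'\in V_n$ we can then choose a coupling $\gamma_{vv'}$ with
\begin{equation}\label{eq:p}
\int d_{n-1}^p\,\mathrm d\gamma_{vv'}<d_n(v,v')^p.
\end{equation}
By Jensen's inequality, $a_{vv'}=d_n(v,v')-\int d_{n-1}\,\mathrm d\gamma_{vv'}$ is positive. We set $a_{vv}=0$ and
\[
\kappa_{vv'}=\frac{1-d_n(v,v')}{1-\int d_{n-1}\,\mathrm d\gamma_{vv'}}.
\]
Then $1-\kappa_{vv'}\le2a_{vv'}$. Induction in \eqref{eq:rec} gives $r(v,v')=1-d_n(v,v')$, so (B1) holds.

\paragraph{A moment bound.}
Fix a step of $d_n$-length $d>0$, and let $S$ be the sum of the numbers $a$ along its descent. The expectations telescope, so $\EE S=d$. We claim that
\begin{equation}\label{eq:mom}
\EE S^q\le4d^q.
\end{equation}
We argue by induction on $n$. Write $S=a+S'$, where $a$ is the first term. Let $Y$ be the length of the step at level $n-1$, so that $\EE S'^q\le4\EE Y^q$. The arithmetic--geometric mean inequality gives $2Y^q\le d^{q-1}Y+d^{q-p}Y^p$. By \eqref{eq:p},
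\[
\EE Y^q\le d^q-\tfrac12ad^{q-1}.
\]
Convexity gives $S^q\le S'^q+qaS^{q-1}$, and Jensen's inequality gives $\EE S^{q-1}\le d^{q-1}$. Therefore $\EE S^q\le4d^q-2ad^{q-1}+qad^{q-1}\le4d^q$.

\paragraph{Verification of (B2) with $\alpha=1$.}
Let $\omega$ be a path from $v$ to $v'\ne v$, with step lengths $t_j\le\tau$. We have $\EE Q_j=t_j$. Since $Q_j$ is at most twice the sum $S$ for step $j$, \eqref{eq:mom} gives $\|Q_j\|_q\le8t_j$.

For a set $I$ of steps put $t_I=\sum_{j\in I}t_j$ and $Y_I=\sum_{j\in I}Q_j$. Then $\|Y_I\|_q\le8t_I$. Using $1-e^{-y}\ge y-y^q$ and \eqref{eq:tau}, we obtain
\begin{equation}\label{eq:union}
\EE\Bigl[1-\prod_{j\in I}(1-Q_j)\Bigr]\ge t_I-64t_I^q\ge(1-\beta)t_I\qquad\text{whenever }t_I\le4\tau.
\end{equation}
Let $i$ be a longest step and put $t=\sum_{j\ne i}t_j$.

Suppose that $t>3\tau$. Choose $I\not\ni i$ with $3\tau<t_I\le4\tau$. Since $1-r(\omega)\ge\EE R_i$, \eqref{eq:union} gives
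\[
1-r(\omega)-\beta\EE R_i\ge3(1-\beta)^2\tau\ge\tau\ge d_n(v,v').
\]

Suppose that $t\le3\tau$, and let $I$ consist of all steps other than $i$. Then $R_i\le Y_I$. Hence $\EE R_i\le t$, and H\"older's inequality gives $\EE Q_iR_i\le8t\,\tau^{1/q'}\le\beta t$. By \eqref{eq:union},
\[
1-r(\omega)-\beta\EE R_i=t_i+\EE R_i-\EE Q_iR_i-\beta\EE R_i\ge t_i+(1-3\beta)t=t_i+\theta t.
\]
On the other hand, $d_n^{1/\theta}$ is a metric, so
\[
d_n(v,v')\le\Bigl(\sum_jt_j^{1/\theta}\Bigr)^\theta\le t_i(1+t/t_i)^\theta\le t_i+\theta t.
\]
This proves (B2).

\paragraph{Conclusion.}
Let $x,y\in\partial K$. Jensen's inequality and Lemma \ref{lem:approx} give
\[
W(\phi_nx,\phi_ny;d_n)\le\tau(1+\eta_n)\rho(x,y)^\theta.
\]
Any weak limit of $\phi_nx$ in $\cP(K)$ has the extreme point $x$ as its barycenter. So $\phi_nx\to\delta_x$, and likewise $\phi_ny\to\delta_y$. Each $\rho_{F_k}$ is continuous, and $\rho_{F_n}\ge\rho_{F_k}$ for $n\ge k$. Hence
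$\liminf_nW(\phi_nx,\phi_ny;d_n)\ge\tau\rho_{F_k}(x,y)^\theta$
for every $k$. It follows that $W(\phi_nx,\phi_ny;d_n)\to\tau\rho(x,y)^\theta$.

Proposition \ref{prop:real} now gives $X$ and $\Phi$ with $2\db(\Phi x,\Phi y)=\tau\rho(x,y)^\theta$ on extreme points. An affine homeomorphism carries $m_x$ to $m_{\Phi x}$, so Lemma \ref{lem:dec} extends the identity to all of $K$. \qed

\subsection{Lemmas used in the proof of Theorem \ref{thm:main}}

The first lemma is an affine version of the duality for lower semicontinuous metrics on compact spaces in \cite{BY}.

\begin{lemma}\label{lem:dual}
We have $\rb(x,y)=\sup_{f\in\cL}(f(x)-f(y))$, and this is positive for $x\ne y$. Moreover, let $L,\ep>0$, and let $g\in A(K)$ satisfy $g(x)-g(y)\le L\rb(x,y)+\ep$ for all $x,y$. Then $\|g-Lf\|_\infty\le\ep$ for some $f\in\cL$.
\end{lemma}

\begin{proof}
The metric $\rho$ is lower semicontinuous on the Polish space $\partial K$. So optimal couplings exist, and $\rb(x,y)>0$ for $x\ne y$. By the Kantorovich--Rubinstein theorem for lower semicontinuous metrics \cite[Theorem 1.14]{Vi}, $\rb(x,y)$ is the supremum of $\int f\,\mathrm d(m_x-m_y)$ over $1$-Lipschitz functions $f\in L^1(|m_x-m_y|)$. It is therefore a positively homogeneous function of $m_x-m_y$.

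Let $E=\{u\in A(K)^*:u(1)=0\}$. By the Hahn--Banach theorem and the Jordan decomposition, the elements of $E$ of norm at most $2t$ are exactly the functionals $t(x-y)$ with $x,y\in K$. The map $x\mapsto m_x$ is affine, and $\rb$ is jointly convex. Hence $N(t(x-y))=t\rb(x,y)$ defines a norm on $E$.

The unit ball of $N$ meets the ball of radius $2t$ of $A(K)^*$ in the set $\{t(x-y):\rb(x,y)\le1/t\}$. This set is weak$^*$ compact by admissibility. By the Krein--\v Smulian theorem, the unit ball of $N$ is weak$^*$ closed. Its polar is $\cL$, so the bipolar theorem gives the first claim.

If the second claim fails, there is $u\in A(K)^*$ of norm one with $u(g)\ge\ep+L\sup_{\cL}u$. Since $\cL$ contains the constants, $u\in E$. So $u=\frac12(x-y)$ for some $x,y$, and $g(x)-g(y)\ge2\ep+L\rb(x,y)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:T}
There are continuous affine maps $T_j:K\to\cP(K)$ such that $T_jx\to m_x$ weakly for every $x\in K$.
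\end{lemma}

\begin{proof}
By \cite{LL}, $K$ is the inverse limit of a sequence of finite-dimensional simplices under affine surjections. Choose a preimage in $K$ for each vertex of the $j$th simplex. Let $T_jx$ give these preimages the barycentric coordinates of the $j$th projection of $x$. Then $\bary T_jx$ and $x$ have the same first $j$ projections, so $\bary T_jx\to x$. For $e\in\partial K$ this forces $T_je\to\delta_e$. Finally $T_jx=\int T_je\,\mathrm dm_x(e)$, and dominated convergence applies.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $F\subset\cL$ be finite and nonempty, let $\vartheta\in(0,1)$, and let $\eta>0$. There are a finite set $V\subset K$ on which $\rho_F$ is a metric, a continuous affine map $\phi:K\to\cP(V)$, a finite set $F'$ with $F\subseteq F'\subset\cL$, and $L<\infty$ such that, for all $x,y\in K$,
\begin{gather*}
\rho_F(\bary\phi x,x)\le\eta,\qquad\|\phi x-\phi y\|_1\le L\rho_{F'}(x,y),\\
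W(\phi x,\phi y;\rho_F^\vartheta)\le(1+\eta)\rho_{F'}(x,y)^\vartheta.
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Step 1: a map that is not affine.}
View $F$ as a map $K\to\RR^k$. Let $h$ be uniform on $\{2^{-j}:j_0<j\le j_0+J\}$, where $2^{-j_0}\le\eta/4$. Let $\xi$ be uniform on $[0,1)^k$ and independent of $h$. Put $u(x)=h\lfloor F(x)/h+\xi\rfloor$, so that $\|u(x)-F(x)\|_\infty\le h$.

For each of the finitely many possible pairs $(h,u)$, choose $z(h,u)\in K$ with $\|F(z(h,u))-u\|_\infty\le h$. Use the same point whenever two choices have the same image under $F$. Let $V$ be the set of chosen points, and let $\psi x$ be the law of $z(h,u(x))$. Always $\rho_F(z(h,u(x)),x)\le2h\le\eta/4$.

Put $t=\rho_F(x,y)$. Given $h$, the probability that $u(x)\ne u(y)$ is at most $\min(1,kt/h)$. Hence $\|\psi x-\psi y\|_1\le L_0t$ for some $L_0>0$. For $t>0$ we also get
\[
W(\psi x,\psi y;\rho_F^\vartheta)\le t^\vartheta\,\EE\,b(t/h),\qquad b(s)=\min(1,ks)(1+4/s)^\vartheta.
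\]
Since $\vartheta<1$, the function $b$ is bounded, and $b\le1+\eta/4$ outside a compact subinterval of $(0,\infty)$. That interval contains a bounded number of the points $2^jt$, uniformly in $t$. So we can fix $J$ with $\EE\,b(t/h)\le1+\eta/2$ for all $t>0$. This fixes $V$ and $L_0$.

\emph{Step 2: an affine map with additive errors.}
For a continuous affine map $\phi:K\to\cP(V)$, let $U_\phi(x,y)$ be the largest of the three numbers
\begin{gather*}
W(\phi x,\phi y;\rho_F^\vartheta)-(1+\eta/2)\rb(x,y)^\vartheta,\\
\|\phi x-\phi y\|_1-L_0\rb(x,y),\qquad\rho_F(\bary\phi x,x)-\eta/4.
\end{gather*}
These functions are uniformly bounded, upper semicontinuous in $(x,y)$, and convex in $\phi$.

The maps $\phi^jx=\int\psi\,\mathrm dT_jx$ converge pointwise to $x\mapsto\int\psi\,\mathrm dm_x$. For this limit all three numbers are nonpositive. To see this, integrate the bounds of Step 1 against an optimal coupling of $m_x$ and $m_y$, and apply Jensen's inequality. By Fatou's lemma, $\limsup_j\int U_{\phi^j}\,\mathrm d\chi\le0$ for every $\chi\in\cP(K\times K)$.

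The map $\chi\mapsto\int U_{\phi^j}\,\mathrm d\chi$ is affine and upper semicontinuous on a compact convex set. So, for any $\ep>0$, Sion's minimax theorem gives a finite convex combination of the $U_{\phi^j}$ that is everywhere below $\ep$. The same combination $\phi^\circ$ of the maps $\phi^j$ satisfies $U_{\phi^\circ}\le\ep$.

\emph{Step 3: removing the additive errors.}
By Lemma \ref{lem:dual}, each coordinate $\phi^\circ_v$ is within $\ep$ of some $g_v\in L_0\cL$. Put
\[
g'_v=g_v+\frac1{|V|}\Bigl(1-\sum_{u\in V}g_u\Bigr),\qquad\phi_v=\frac{g'_v+2\ep}{1+2\ep|V|}.
\]
Then $\phi$ maps $K$ into $\cP(V)$, each $\phi_v$ lies in $2L_0\cL$, and $\|\phi x-\phi^\circ x\|_1\le6|V|\ep$. So, for a constant $C$ that depends only on $V$,
\[
\rho_F(\bary\phi x,x)\le\eta/4+C\ep,\qquad W(\phi x,\phi y;\rho_F^\vartheta)<(1+\eta/2)\rb(x,y)^\vartheta+C\ep.
\]
The continuous functions $\rho_{F'}$ increase to $\rb$ as the finite set $F'$ grows. By compactness, the last inequality holds with $\rho_{F'}$ in place of $\rb$ for some finite $F'$. Enlarge $F'$ so that it contains $F$ and the functions $\phi_v/(2L_0)$.

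Put $L=2L_0|V|$ and $t=\rho_{F'}(x,y)$. Then $\|\phi x-\phi y\|_1\le Lt$ and
\[
W(\phi x,\phi y;\rho_F^\vartheta)\le\min\{Lt,\ (1+\eta/2)t^\vartheta+C\ep\}.
\]
The constant $L$ does not depend on $\ep$. Choose $t_0\in(0,1]$ with $Lt\le t^\vartheta$ for $t\le t_0$, and then choose $\ep$ with $C\ep\le\eta t_0^\vartheta/2$. All three claims follow.
\end{proof}

\section{Proofs for Section \ref{sec:one}}

In this appendix $\|\cdot\|$ is the supremum norm.

\subsection{Proof of Theorem \ref{thm:bauer}}\label{app:bauer}

We may assume that $\rho\le1$. Take the functions $f_j$ above for $K=\cP(Z)$, and put $F_n=(f_1,\dots,f_n):Z\to\RR^n$. For $v\in\RR^n$, let $\underline v\in\RR^{n-1}$ be obtained by deleting the last coordinate. Fix $\tau\in(0,1/10]$, put $\lambda_n=1-2^{-n-1}$, and choose $\eta_n>0$ with $\prod_{n\ge0}(1+\eta_n)\le1+\tau$.

\paragraph{The tower.}
Let $V_0=\RR^0$, with trivial maps $\psi_0$ and $\phi_0$. Successively choose $h_1\le1/8$ and $h_n\le h_{n-1}/2$. Let $\psi_n$ be the map given by Lemma \ref{lem:grid} in dimension $n$, with parameters $h_n$ and $\eta_n$. Let $V_n$ be the set of points of its lattice that lie within $4h_n$ of $F_n(Z)$. This set is finite and has diameter at most $2$. Define
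\[
P_nv=\psi_{n-1}(\underline v),\qquad\phi_nx=\int\psi_n(F_nz)\,\mathrm dx(z),\qquad
\kappa_{vv'}=\frac{1-\tau\lambda_n\|v-v'\|}{1-\tau\lambda_{n-1}\|\underline v-\underline v'\|}.
\]
The law $P_nv$ is carried by $V_{n-1}$, because $4h_n+2h_{n-1}\le4h_{n-1}$. Take the couplings $\gamma_{vv'}$ from Lemma \ref{lem:grid}.

Let $z_nv$ be the point mass at some $z\in Z$ with $\|F_nz-v\|\le4h_n$. Since $\psi_{n-1}$ is Lipschitz, (A1) and (A2) hold if $h_n$ is small enough. The mean of the $j$th coordinate under $\phi_nx$ tends to $f_j(x)$, which gives (A3).

\paragraph{Different steps are almost independent.}
Let $\omega$ be a path in $V_n$ with increments $s_i=v_i-v_{i-1}$. We claim that
\begin{equation}\label{eq:prod}
\Bigl|r(\omega)-\prod_i(1-\tau\lambda_n\|s_i\|)\Bigr|\le\ep_n\tau\sum_i\|s_i\|,\qquad\text{where }1+\ep_n=\prod_{k<n}(1+\eta_k).
\end{equation}
This is trivial for $n=0$. For $n\ge1$, let $(U_i)$ be the chain over $\omega$, and put
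\[
Y_i=\tau\lambda_{n-1}\|U_i-U_{i-1}\|,\qquad y_i=\tau\lambda_{n-1}\|\underline s_i\|.
\]
By Lemma \ref{lem:grid}, $\EE\|U_i-U_{i-1}\|\le(1+\eta_{n-1})\|s_i\|$ and $\EE\bigl|\EE[Y_i\mid U_{i-1}]-y_i\bigr|\le\eta_{n-1}\tau\|s_i\|$. The induction hypothesis gives
\[
\Bigl|\EE\,r(\omega^{(n-1)})-\EE\prod_i(1-Y_i)\Bigr|\le\ep_{n-1}(1+\eta_{n-1})\tau\sum_i\|s_i\|.
\]
Now replace $Y_i$ by $y_i$ one step at a time, starting from the last step. The Markov property gives
\[
\Bigl|\EE\prod_i(1-Y_i)-\prod_i(1-y_i)\Bigr|\le\eta_{n-1}\tau\sum_i\|s_i\|.
\]
Adding these bounds and multiplying by $\kappa(\omega)$ proves \eqref{eq:prod}.

\paragraph{Conclusion.}
Put $t(\omega)=\tau\lambda_n\sum_i\|s_i\|$. The right side of \eqref{eq:prod} is at most $2\tau\,t(\omega)$. So (B1) holds for
\[
d_n(v,v')=(1+2\tau)\tau\lambda_n\|v-v'\|\le1/2.
\]
A path $\omega$ from $v$ to $v'$ has an initial segment $\omega'$ with $\tau\lambda_n\|v-v'\|\le t(\omega')\le4\tau$. By \eqref{eq:Q} and \eqref{eq:prod},
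\[
1-r(\omega)\ge1-r(\omega')\ge1-e^{-t(\omega')}-2\tau\,t(\omega')\ge(1-4\tau)\,t(\omega').
\]
Since $\EE R_i\le1-r(\omega)$, condition (B2) holds with $\beta=\tau$ and $\alpha=(1-\tau)(1-4\tau)/(1+2\tau)$.

For $z\in Z$, the law $\phi_n\delta_z$ is concentrated within $2h_n$ of $F_nz$. Hence $W(\phi_n\delta_z,\phi_n\delta_{z'};d_n)\to(1+2\tau)\tau\rho(z,z')$. Choose $\tau$ so small that $1/\alpha\le1+\ep$. Proposition \ref{prop:real} gives the theorem for point masses, and Lemma \ref{lem:dec} gives it in general. \qed

\begin{lemma}\label{lem:grid}
Let $n\ge1$, $h\in(0,1]$ and $\eta>0$. There are $\delta>0$ and a map $\psi:\RR^n\to\cP(\delta\ZZ^n)$, Lipschitz into $\ell_1$, such that $\psi(z)$ is concentrated within $2h$ of $z$. Moreover, whenever $t=\|z-z'\|\le2$, there is a coupling $(U,U')$ of $\psi(z)$ and $\psi(z')$ with
\[
\EE\bigl|\EE[\,\|U-U'\|\mid U\,]-t\bigr|\le\eta t,\qquad\EE\bigl|\EE[\,\|U-U'\|\mid U'\,]-t\bigr|\le\eta t.
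\]
\end{lemma}

\begin{proof}
Let $\xi$ have a smooth density $g$ supported in $[-h,h]^n$. For $\delta\le h$, let $\psi(z)$ be the law of $U=\delta\lfloor(z+\xi)/\delta\rfloor$. The first assertions are clear. The constants $C$ below depend only on $g$.

Put $s=z'-z$. Let $\upsilon$ be uniform on $[0,1)$ and independent of $\xi$, and define a random lattice vector by
\[
J_i=\delta\operatorname{sgn}(s_i)\bigl\lfloor|s_i|/\delta+\upsilon\bigr\rfloor.
\]
Then $\EE J=s$ and $\|J-s\|\le\delta$. Since all coordinates use the same $\upsilon$, we also have $\EE\|J\|=t$. Hence $\EE\|J-s\|^2\le2\delta t$.

Consider first the pair $(U,U+J)$. By independence, $\EE[\,\|J\|\mid U\,]=t$. The vector $U+J$ is the rounding of $z+\xi+J$. Therefore
\begin{align*}
\EE\bigl|\EE[\,\|J\|\mid U+J\,]-t\bigr|
&\le\int\bigl|\EE\bigl[(\|J\|-t)\bigl(g(y-J)-g(y-s)\bigr)\bigr]\bigr|\,\mathrm dy\\
&\le C\,\EE\|J-s\|^2.
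\end{align*}
Taylor's formula and $\EE J=s$ give $\int|\EE g(y-J)-g(y-s)|\,\mathrm dy\le C\,\EE\|J-s\|^2$ as well. So we can change $U+J$ on an event of probability at most $C\delta t$ and obtain $U'$ with law $\psi(z')$.

The two quantities in the lemma are the suprema over $|f|\le1$ of $\EE[f(U)(\|U-U'\|-t)]$ and $\EE[f(U')(\|U-U'\|-t)]$. All distances involved are bounded by an absolute constant, so the change affects these suprema by at most $C\delta t$. Taking $\delta$ small completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:neg}}\label{app:neg}

\paragraph{Part (a).}
Take points $z_0,z_1,\dots$ with $\rho(z_0,z_i)=1/i$ and $\rho(z_i,z_j)=1/i+1/j$ for distinct $i,j\ge1$. This space is compact. Suppose that $\db(\mu_i,\mu_j)=c\rho(z_i,z_j)$ for all $i,j$, with $c>0$.

Choose an optimal joining of $\mu_0$ with each $\mu_i$, and make them conditionally independent given the $\mu_0$-coordinate. This gives jointly stationary sequences $\xi^i\sim\mu_i$. The events $E_i=\{\xi^i_0\ne\xi^0_0\}$ have probability $c/i$, and
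\[
\PP(E_i\cup E_j)\ge\PP(\xi^i_0\ne\xi^j_0)\ge c/i+c/j.
\]
So the $E_i$ are almost surely disjoint, which contradicts $\sum_ic/i=\infty$.

\paragraph{Part (b): the simplex.}
Let $S=\{1,2,\dots,\infty\}$ be the one-point compactification of the positive integers. Let $(k_j)$ take every positive integer value infinitely often. For $k=k_j$, let $e_1,\dots,e_k\in\ell_\infty(\{-1,1\}^k)$ be the coordinate functions, so that $\|\sum_it_ie_i\|=\|t\|_1$. Put $\ep_j=1/(4jk)$ and
\[
B_j=\Bigl\{\sum_{i\le k}t_ie_i+\ep_jy:\ t\in[0,1/k]^k,\ \|y\|\le1\Bigr\}.
\]
For $t\in[0,1/k]^k$ let $p(t)=\sum_it_i\delta_i+(1-\sum_it_i)\delta_\infty\in\cP(S)$. For $z\in B_j$, let $t_i(z)$ be the point of $[0,1/k]$ nearest to the average of the function $ze_i$, and put $p_j(z)=p(t(z))$. In any representation of $z$ as above, $|t_i(z)-t_i|\le\ep_j$. Hence the total variation distance satisfies
\begin{equation}\label{eq:tv}
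d_{\rm TV}(p_j(z),p_j(z'))\le\|z-z'\|+1/j.
\end{equation}

Let $Z$ be the disjoint union of $S$ and the sets $B_j$, and let $K=\cP(Z)$ as a convex set. We map $x\in K$ to the measure $x|_S+\sum_j\int_{B_j}p_j\,\mathrm dx$ together with the restrictions $x|_{B_j}$. This is an affine bijection onto the set of all $(\nu,(x_j))$ with
\[
\nu\in\cP(S),\qquad x_j\ge0,\qquad\sum_{j\le J}\int p_j\,\mathrm dx_j\le\nu\quad\text{for all }J.
\]
That set is compact and metrizable in the product of the weak topologies, and we give $K$ this topology. The finite measures on $Z$ form a lattice cone, so $K$ is a Choquet simplex. Its extreme points are the point masses, and $m_x=x$.

Let $\rho(z,z')=\min(1,\|z-z'\|)$ inside each $B_j$, and let all other distinct points be at distance one. We check that $\rho$ is admissible. Let $\Pi_Jx$ be obtained from $x$ by sending its mass on each $B_j$ with $j>J$ to $S$ through $p_j$. Then $\Pi_J$ is a continuous map from $K$ to the probability measures on the compact space $S\sqcup B_1\sqcup\dots\sqcup B_J$, on which $\rho$ is lower semicontinuous. By \eqref{eq:tv}, $W(\Pi_Jx,\Pi_Jy;\rho)\le\rb(x,y)+1/J$. Also $\Pi_Jx\to x$ in total variation. Therefore
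\[
\rb(x,y)=\sup_J\bigl[W(\Pi_Jx,\Pi_Jy;\rho)-1/J\bigr]
\]
is lower semicontinuous.

\paragraph{Part (b): the contradiction.}
Suppose that $\Phi:K\to\cM(X)$ is an affine homeomorphism with $c\rb(x,y)\le\db(\Phi x,\Phi y)\le C\rb(x,y)$. Fix $k$. The measures $\mu_i=\Phi\delta_i$, for $i\in\{1,\dots,k,\infty\}$, are ergodic. Choose $n$ so that their mutual $\db_n$-distances are at least $3c/4$.

For a word $u$, let $\per(u)$ be the invariant measure on the periodic orbit of $\cdots uuu\cdots$. Let $U_i$ be the set of words $u$ of length $N$ with $\db_n(\per(u),\mu_i)\le c/8$. By the ergodic theorem, $\mu_i(U_i)\ge0.9$ for large $N$. Words from different sets $U_i$ are at normalized Hamming distance at least $c/2$.

The functions $h_i=(1-4\operatorname{dist}(\cdot,U_i)/c)_+$ therefore have disjoint supports. Put $g_i(x)=\int h_i\,\mathrm d\Phi x$ and $L=8C/c$. Then $g_i\in A(K)$, and
\[
\sum_{i\le k}|g_i(x)-g_i(y)|\le L\rb(x,y),\qquad g_i(\delta_i)-g_i(\delta_\infty)\ge0.8\quad(i\le k).
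\]

We linearize by averaging derivatives, in the manner of \cite{Li}. Let $k_j=k$. The map $G(z)=(g_i(\delta_z))_{i\le k}$ is $L$-Lipschitz from $B_j$ to $\ell_1^k$. Let $T_j$ be the mean of its derivative at $z=\sum_it_ie_i+\ep_jy$, where $t$ and $y$ are independent and uniform in their ranges. By Rademacher's theorem, $T_j$ is a well-defined operator of norm at most $L$.

As $j\to\infty$ with $k_j=k$ and $t,y$ fixed, $\delta_z\to p(t)$ in $K$. Integrating in $t_i$ and using bounded convergence, we obtain
\[
(T_je_i)_i=k\,\EE\bigl[G_i(z)|_{t_i=1/k}-G_i(z)|_{t_i=0}\bigr]\longrightarrow g_i(\delta_i)-g_i(\delta_\infty).
\]
On the other hand, let $T_{iu}$ be the entries of $T_j$, and let $\sigma_i$ be independent fair signs. The Cauchy--Schwarz and Khintchine inequalities give
\[
\sum_{i\le k}(T_je_i)_i\le\sum_{i,u}|T_{iu}|\le\sqrt{3k}\;\EE\sum_u\Bigl|\sum_i\sigma_iT_{iu}\Bigr|\le\sqrt{3k}\,L.
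\]
So $0.8k\le\sqrt{3k}\,L$ for every $k$, which is impossible. \qed

\section{Proofs for Section \ref{sec:tower}}

For $w,w'\in\RR^\ell$ we write $\langle w,w'\rangle=\ell^{-1}\sum_iw_iw'_i$. For words in $\{-1,1\}^\ell$, the number $1-\langle w,w'\rangle$ is twice the normalized Hamming distance. A \emph{dictionary} of length $\ell$ over a finite set $V$ consists of:
\begin{itemize}
\item a finite set $G$, partitioned into classes $G_v$ for $v\in V$;
\item a coupled family $(\pi_v,\Gamma_{vv'})$ on $G$, with $\pi_v$ carried by $G_v$;
\item words $w_a\in\{-1,1\}^\ell$ for $a\in G$, not necessarily distinct;
\item an involution $a\mapsto-a$ that preserves each $G_v$ and each $\pi_v$, and satisfies $w_{-a}=-w_a$.
\end{itemize}
For a path $\omega$ in $V$, put $\hat r(\omega)=\EE\langle w_{a_0},w_{a_l}\rangle$, where $(a_0,\dots,a_l)$ is the chain over $\omega$. The \emph{overlap} $\ov$ is the largest value of $|\langle w_a,u\rangle|$, where $u$ is a subword of length $\ell$ of some $w_bw_c$, at an offset strictly between $0$ and $\ell$. It is zero if $\ell=1$.

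The following lemma builds one level of the subshift. It is proved in Appendix \ref{app:step}.

\begin{lemma}\label{lem:step}
Suppose that we are given a tower and a dictionary over $V_{n-1}$. For $v\in V_n$ and for paths $\omega$ in $V_n$, put
\[
\tilde\pi_v=\sum_uP_nv(u)\,\pi_u,\qquad\tilde r(\omega)=\kappa(\omega)\,\EE\,\hat r(\omega^{(n-1)}).
\]
Assume that $\tilde r(v,v')>0$ for all $v,v'$. For every $\eta\in(0,1)$ there is a dictionary over $V_n$, denoted with primes, that has the following properties.
\begin{enumerate}
\item[(a)] Each word of class $v$ is a concatenation $w_{b_1}w_{b_2}\cdots$ of old words. Every ordered pair of old words occurs consecutively in it, and the empirical law of the $b_t$ is within $\eta$ of $\tilde\pi_v$ in $\ell_1$.
\item[(b)] We have $\ov'\le\max(\ov,\eta)$ and $\log|G'|\le\eta\ell'$.
\item[(c)] We have $|\hat r'(\omega)-\tilde r(\omega)|\le\eta$ for all paths $\omega$, and $\hat r'(\omega)=\tilde r(\omega)$ if $\omega$ has at most one move.
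\item[(d)] If $a\in G'_v$ and $b\in G'_{v'}$ with $v\ne v'$, then $\langle w'_a,w'_b\rangle\le\eta+\sup_\omega|\tilde r(\omega)|$, where $\omega$ runs over the paths from $v$ to $v'$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Proposition \ref{prop:real}}\label{app:real}

\paragraph{The dictionaries.}
Let $\kappa_n^*<1$ be the largest value of $\kappa$ on a move in $V_n$, or zero if there is no move. Choose positive numbers
\[
\eta_n\le2^{-n-2}\beta(1-\kappa_n^*),\qquad\eta_n<\alpha\min_{v\ne v'}d_n(v,v').
\]
Start from the dictionary $\{-1,1\}$ of length one over $V_0$, and apply Lemma \ref{lem:step} repeatedly with $\eta=\eta_n$. We index the resulting objects by $n$. In particular, $\ell_n\ge2^n$.

Induction based on \eqref{eq:rec} and (c) shows that both $\hat r_n(\omega)$ and $\tilde r_n(\omega)$ differ from $r(\omega)$ by at most
\begin{equation}\label{eq:err}
\sum_{k=1}^n\eta_k\,\PP\bigl(\omega^{(k)}\text{ has at least two moves}\bigr).
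\end{equation}
For a single step this vanishes. So $\tilde r_n(v,v')=r(v,v')\ge1/2$, which justifies each application of the lemma, and
\begin{equation}\label{eq:up}
1-\hat r_n(v,v')\le d_n(v,v').
\end{equation}

Fix any step $i$. If $\omega^{(k)}$ has two moves, then one of them is not step $i$, and so $R_i\ge1-\kappa_k^*$. By Markov's inequality, \eqref{eq:err} is at most $\beta\,\EE R_i/4$. With (B2), this gives $-1/4\le\tilde r_n(\omega)\le1-\alpha d_n(v,v')$ for every path from $v$ to $v'\ne v$. By (d),
\begin{equation}\label{eq:low}
1-\langle w_a,w_b\rangle\ge\alpha d_n(v,v')-\eta_n\qquad(a\in G_{n,v},\ b\in G_{n,v'}).
\end{equation}
In particular, different classes have no word in common.

\paragraph{The subshift.}
Let $X_n$ consist of all shifts of bi-infinite concatenations of words of level $n$. These sets decrease, and we put $X=\bigcap_nX_n$. Any word of $X$ lies inside two consecutive words of some level $n$. By (a), it occurs in every word of level $n+1$. So $X$ is minimal. Its entropy is at most $\ell_n^{-1}\log|G_n|\le\eta_n$ for every $n$, hence zero.

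By (b), $\ov_n\le1/2$. So in a point of $X_n$, words of level $n$ occur only at the positions of the concatenation. Each point of $X_n$ thus has a unique decomposition into \emph{$n$-blocks}, and this decomposition depends continuously on the point. For $\mu\in\cM(X_n)$, let $\cl_n(\mu)\in\cP(V_n)$ be the law of the class of the $n$-block that contains the origin. The map $\cl_n$ is continuous and affine.

\paragraph{The map $\Phi$.}
Recall that $\per(w)$ is the invariant measure on the periodic orbit of $w$. For $\nu\in\cP(V_n)$ and $x\in K$ put
\[
\Lambda_n\nu=\sum_v\nu(v)\sum_a\pi_v(a)\per(w_a),\qquad\Phi_nx=\Lambda_n\phi_nx\in\cM(X_n).
\]
Let $f$ be a function of $k$ consecutive coordinates with $|f|\le1$. By (a), for $a\in G_{n,v}$,
\begin{equation}\label{eq:weak}
\Bigl|\int f\,\mathrm d\per(w_a)-\int f\,\mathrm d\Lambda_{n-1}P_nv\Bigr|\le\frac{2k}{\ell_{n-1}}+\eta_n.
\end{equation}
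With (A2), this shows that $\int f\,\mathrm d\Phi_nx$ converges uniformly in $x$, with error $O_k(2^{-n})$. So $\Phi=\lim_n\Phi_n$ is a continuous affine map from $K$ to $\cM(X)$.

For $j>n$, the value of $\cl_n\circ\per$ on a word of level $j$ is the average of its values on the constituent words of level $j-1$. So (a) and (A2) give $\|\cl_n\Phi_jx-\cl_n\Phi_{j-1}x\|_1\le2^{1-j}$. Since $\cl_n\Phi_nx=\phi_nx$,
\begin{equation}\label{eq:cl}
\|\cl_n\Phi x-\phi_nx\|_1\le2^{1-n}.
\end{equation}
By (A3), $\Phi$ is injective.

Let $\mu\in\cM(X)$. By stationarity, $\int f\,\mathrm d\mu$ is within $2k/\ell_n$ of the mean of $\int f\,\mathrm d\per(w)$, where $w$ is the $n$-block containing the origin. Put $x_n=\sum_v\cl_n(\mu)(v)\,z_nv\in K$. By \eqref{eq:weak} and (A1), $\Phi x_n\to\mu$. Since $\Phi(K)$ is compact, $\Phi$ is onto. It is therefore an affine homeomorphism.

\paragraph{The distance.}
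We have $2\db(\per(w),\per(w'))\le1-\langle w,w'\rangle$. The convexity of $\db$ and \eqref{eq:up} give $2\db(\Phi_nx,\Phi_ny)\le W(\phi_nx,\phi_ny;d_n)$. The upper bound in the proposition follows by lower semicontinuity.

For the lower bound, let $\xi\sim\Phi x$ and $\xi'\sim\Phi y$ be jointly stationary. Let $v$ and $v'$ be the classes of their $n$-blocks containing the origin, and let $I$ be the interval occupied by this block of $\xi$. By stationarity,
\[
2\,\PP(\xi_0\ne\xi'_0)=\EE\bigl[1-\langle\xi_I,\xi'_I\rangle\bigr].
\]
If $I$ is also a block of $\xi'$, the integrand is at least $\alpha d_n(v,v')-\eta_n$ by \eqref{eq:low}. Otherwise it is at least $1-\ov_n\ge1/2\ge\alpha d_n(v,v')$. Hence
\[
2\db(\Phi x,\Phi y)\ge\alpha\,W(\cl_n\Phi x,\cl_n\Phi y;d_n)-\eta_n.
\]
Using \eqref{eq:cl} and letting $n\to\infty$ completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:step}}\label{app:step}

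Put $\tilde\Gamma_{vv'}=\sum_{u,u'}\gamma_{vv'}(u,u')\Gamma_{uu'}$. Then $(\tilde\pi_v,\tilde\Gamma_{vv'})$ is a coupled family on $G$ indexed by $V_n$. The classes $G_u$ are disjoint. So the chain $(b_0,\dots,b_l)$ of this family over $\omega$ can be generated by drawing $\omega^{(n-1)}$ and then the old chain over $\omega^{(n-1)}$. Thus
\begin{equation}\label{eq:tilde}
\tilde r(\omega)=\kappa(\omega)\,\EE\langle w_{b_0},w_{b_l}\rangle.
\end{equation}

Fix $\kappa_1\in(0,1)$ larger than the value of $\kappa$ on every move in $V_n$. Fix an even integer $m\ge2$ with $\kappa_1^{m/2}\le\eta/4$. Let $\ep>0$ be small. The constants in $O(\cdot)$ may depend on everything fixed so far, but not on $\ep$. On moves we put $\kappa^+_{vv'}=(1+\sqrt\ep)\kappa_{vv'}\le\kappa_1$.

\paragraph{Step 1: a labelled graph of large girth.}
We construct a finite graph $H$, an integer $N$, and labels $b_1(h),\dots,b_N(h)\in G$ for the vertices $h$. The vertices are divided into classes $H_v$, for $v\in V_n$, with no edges inside a class. For $v'\ne v$, each vertex of $H_v$ has exactly $D=\lceil1/\ep\rceil$ neighbours in $H_{v'}$. The girth exceeds $m$.

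Call $h$ \emph{good} if the following holds for every non-backtracking walk from $h$ of length at most $m$, including the empty walk. If the walk ends at $h'$ and its sequence of classes is $\omega$, then the empirical law of $(b_t(h),b_t(h'))_{t\le N}$ is within $\ep$ in $\ell_1$ of the law of the endpoints of the $\tilde\Gamma$-chain over $\omega$. We arrange that in each class all but a fraction $\ep$ of the vertices are good.

First replace the $\tilde\pi_v$ by nearby laws $\pi_v^\circ$ with the same supports and with masses in $M^{-1}\ZZ$, for some integer $M$. Replace the $\tilde\Gamma_{vv'}$ by nearby couplings $\Gamma^\circ_{vv'}$ of these laws. We do this so that the law of each chain with at most $m$ steps changes by at most $\ep/2$.

Choose maps $c_v:\{1,\dots,M\}\to G$ that send the uniform law to $\pi_v^\circ$. The matrix
\[
B_{vv'}(i,j)=\frac{\Gamma^\circ_{vv'}(c_vi,c_{v'}j)}{M\,\pi^\circ_v(c_vi)\,\pi^\circ_{v'}(c_{v'}j)}
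\]
is doubly stochastic. By Birkhoff's theorem it is the mean of a random permutation matrix, and the inverse permutation has mean $B_{v'v}$. Start from a uniform point of $\{1,\dots,M\}$ and apply independent permutations of this kind along a path. The images of the successive points under the maps $c_v$ form the $\Gamma^\circ$-chain over that path.

Consider the multigraph on $V_n$ with $D$ parallel edges between any two distinct vertices. Free groups are residually finite, so it has a finite cover $H^0$ of girth greater than $m$. Orient each edge $e$ of $H^0$. If $e$ goes from class $v$ to class $v'$, give it $N$ random permutations $\Sigma_{e,1},\dots,\Sigma_{e,N}$ with mean $B_{vv'}$. All these permutations are independent.

Let $H$ have vertex set $H^0\times\{1,\dots,M\}^N$. If $e$ goes from $u$ to $u'$, join $(u,(i_t)_t)$ to $(u',(\Sigma_{e,t}i_t)_t)$. For $u$ of class $v$, put $b_t(u,i)=c_v(i_t)$. Then $H$ covers $H^0$, so it has the stated degrees and girth.

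A non-backtracking walk of length at most $m$ in $H^0$ uses distinct edges. If we lift it from a uniform starting point, the pairs $(b_t(h),b_t(h'))$ are therefore independent copies of the endpoints of the $\Gamma^\circ$-chain. There are finitely many such walks. By the law of large numbers, the expected fraction of vertices that are not good tends to zero as $N\to\infty$. We fix $N$ and the permutations accordingly.

\paragraph{Step 2: the homology cover and the signs.}
Choose a root in each connected component of $H$. Let $G'$ be the set of triples $a=(h,g,\sigma)$ of the following form. Here $h$ is a vertex of $H$, and $\sigma=\pm1$. The set $g$ consists of edges in the component of $h$, and its set of odd-degree vertices is $\{h\}\triangle\{\text{root}\}$. The class of $a$ is that of $h$, and the involution changes $\sigma$.

Under $\pi'_v$, the vertex $h$ is uniform in $H_v$, and $(g,\sigma)$ is uniform given $h$. To define $\Gamma'_{vv'}$ for $v\ne v'$, choose a uniform edge $e$ from $h$ to a vertex $h'\in H_{v'}$ and pass to $(h',g\triangle\{e\},\sigma)$. The graph between two classes is regular, and $g\mapsto g\triangle\{e\}$ is a bijection. So this is a coupled family.

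Now take the following independent random variables: a sign $s_e$ of mean $\kappa^+_{vv'}$ for each edge $e$ between $H_v$ and $H_{v'}$; a fair sign $s_C$ for each component $C$; and a uniform index $t\le N$. For $a=(h,g,\sigma)$ with $h\in C$, define a random element of $G$ by
\[
\xi(a)=\Bigl(\sigma s_C\prod_{e\in g}s_e\Bigr)\,b_t(h),
\]
where the sign acts through the old involution. The law of $\xi(a)$ is symmetric. If $h\in H_v$ is good, this law is within $\ep$ of $\tilde\pi_v$.

For $a=(h,g,\sigma)$ and $a'=(h',g',\sigma')$, put $\mathcal C(a,a')=\EE\langle w_{\xi(a)},w_{\xi(a')}\rangle$. This is zero if $h$ and $h'$ lie in different components. Otherwise
\begin{equation}\label{eq:cov}
\mathcal C(a,a')=\sigma\sigma'\prod_{e\in g\triangle g'}\kappa_e^+\cdot\frac1N\sum_{t=1}^N\langle w_{b_t(h)},w_{b_t(h')}\rangle.
\end{equation}

Suppose that $h\in H_v$ is good and that $h'\in H_{v'}$ lies in the same component, with $v\ne v'$. The odd-degree vertices of $g\triangle g'$ are exactly $h$ and $h'$. So $g\triangle g'$ contains a simple path from $h$ to $h'$. If this path has more than $m$ edges, then $|\mathcal C(a,a')|\le\kappa_1^m$. If not, let $\omega$ be its sequence of classes. Then goodness, \eqref{eq:tilde} and \eqref{eq:cov} give $|\mathcal C(a,a')|\le|\tilde r(\omega)|+O(\sqrt\ep)$. In all cases, for good $h$,
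\begin{equation}\label{eq:allpairs}
|\mathcal C(a,a')|\le\eta/4+\sup_\omega|\tilde r(\omega)|+O(\sqrt\ep).
\end{equation}

\paragraph{Step 3: the words.}
Let $u_*$ be the concatenation of the words $w_bw_c$ over all $(b,c)\in G^2$. Take independent copies $\xi_1,\dots,\xi_T$ of the random map $\xi$. For $a=(h,g,\sigma)$ put
\[
w'_a=(\sigma u_*)\,w_{\xi_1(a)}\cdots w_{\xi_T(a)}.
\]
Both $u_*$ and $-u_*$ contain every ordered pair of old words. The set $G'$ does not depend on $T$, so $\log|G'|\le\eta\ell'$ for large $T$. By the law of large numbers, with probability tending to one as $T\to\infty$, each inner product $\langle w'_a,w'_{a'}\rangle$ is within $\ep$ of $\mathcal C(a,a')$. Likewise, the empirical law of the old labels in each $w'_a$ is within $\ep$ of the law of $\xi(a)$.

Next consider an overlap between $w'_a$ and $w'_bw'_c$. If the offset is not a multiple of $\ell$, every old word in $w'_a$ is misaligned. The inner product is then at most $\ov$ in absolute value.

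If the offset is a multiple of $\ell$, the inner product is an average of inner products of old words taken from two different positions. Each term has mean zero, by independence and symmetry, unless both positions lie in the prefix. Each $\xi_t$ affects at most two terms. By the bounded differences inequality, the average exceeds $\eta$ in absolute value with probability exponentially small in $T$. The number of choices of $a$, $b$, $c$ and the offset grows only linearly in $T$.

We can therefore fix $T$ and a realization that has all these properties. Finally, choose one pair $(h_v,g_v)$ with good $h_v$ in each class. If $h\in H_v$ is not good, redefine $w'_{(h,g,\sigma)}$ to be $w'_{(h_v,g_v,\sigma)}$. Properties (a) and (b) now hold for small $\ep$, and (d) follows from \eqref{eq:allpairs}.

\paragraph{Step 4: correlations along paths.}
Steps that are not moves affect neither $\hat r'$ nor $\tilde r$, so we delete them. Let $\omega$ have at most $m$ moves. The chain over $\omega$ projects to a random walk on $H$. With probability at least $1-m/D-2\ep$, this walk does not backtrack and has good endpoints. Its edges are then distinct and form the set $g\triangle g'$ in \eqref{eq:cov}. Hence, for a path with $l\le m$ moves,
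\[
\hat r'(\omega)=(1+\sqrt\ep)^l\,\tilde r(\omega)+O(\ep).
\]
For a single move and small $\ep$, this gives $0<\tilde r(v,v')\le\hat r'(v,v')\le\tilde r(v,v')+O(\sqrt\ep)$.

Under $\pi'_v\otimes\pi'_{v'}$ the mean inner product is zero, by symmetry. We mix $\Gamma'_{vv'}$ with this product coupling, with a weight of order $O(\sqrt\ep)$, so that $\hat r'(v,v')=\tilde r(v,v')$ exactly. This changes neither the words nor the marginals, and it changes the law of a chain with at most $m$ moves by $O(\sqrt\ep)$. For the final couplings, therefore,
\begin{equation}\label{eq:short}
|\hat r'(\omega)-\tilde r(\omega)|=O(\sqrt\ep)\qquad\text{if $\omega$ has at most $m$ moves.}
\end{equation}

It remains to treat a path $\omega=(v_0,\dots,v_l)$ with $l>m$. Put $j=l-m/2$ and $y=\EE[w'_{a_l}\mid a_j]$. By the Markov property, $\hat r'(\omega)=\EE\langle w'_{a_0},y\rangle$. Consider the path $\omega^*=(v_l,\dots,v_j,\dots,v_l)$, which has $m$ moves. Given the middle state of the chain over $\omega^*$, its two halves are independent chains over $(v_j,\dots,v_l)$. So $\EE\langle y,y\rangle=\hat r'(\omega^*)$. By the Cauchy--Schwarz inequality and \eqref{eq:short},
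\[
|\hat r'(\omega)|^2\le\hat r'(\omega^*)\le\kappa_1^m+O(\sqrt\ep).
\]
Also $|\tilde r(\omega)|\le\kappa_1^m$. By the choice of $m$, property (c) holds for small $\ep$. \qed

\end{document}
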